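\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.75]{geometry}
\usepackage{parskip}
\usepackage{tikz}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{unthm}{Theorem}
\theoremstyle{definition}
\newtheorem{obs}[theorem]{Observation}
\numberwithin{equation}{section}

\begin{document}

\title[Non-crossing convex sets: a short proof]{A short proof of the
Erd\H{o}s-Szekeres equivalence for non-crossing convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dobbins, Holmsen and Hubard proved that non-crossing convex bodies and
generalized point configurations have the same Erd\H{o}s-Szekeres
function. They pass from bodies to configurations by a sequence of
triangle flips, and the hard part is to show that a suitable flip is
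always available. We replace the flips by one explicit rerouting of the
support curves along upper envelopes. The resulting proof is short, and
uses neither induction nor a perturbation of the bodies.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Points in convex position}
A family of points or sets is \emph{convexly independent} if none of its
members lies in the convex hull of the rest. The subject begins with a
result from 1935.

\begin{unthm}[Erd\H{o}s-Szekeres \cite{ES1}]
For each $n\geq 3$ there is a least integer $f(n)$ such that among any
$f(n)$ points in the plane, no three on a line, some $n$ are convexly
independent.
\end{unthm}

Erd\H{o}s and Szekeres showed that $f(n)\geq 2^{n-2}+1$ \cite{ES2} and
conjectured that equality holds. Suk \cite{Suk} proved that
$f(n)=2^{n+o(n)}$, and a recent preprint of Hu, Shao and Shen \cite{HSS}
gives $f(n)\leq 2^{n+O(n^{1/3})}$.

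\subsection{Generalized configurations}
A \emph{generalized configuration} is a finite planar point set in which
each pair of points is joined by a pseudoline, these pseudolines forming
an arrangement. Convex hulls are built from pseudosegments instead of
segments. Goodman and Pollack \cite{GP1} extended the theorem above to
this setting. Let $g(n)$ be the least $N$ such that any generalized
configuration of $N$ points, with all triples convexly independent, has
$n$ convexly independent points. They conjectured that $g(n)=f(n)$.

\subsection{Non-crossing convex bodies}
A \emph{body} is a non-empty compact convex set in the plane, and an
\emph{arrangement} is a finite family of at least three bodies. An
arrangement is \emph{non-crossing} if each pair of its bodies has exactly
two common supporting tangents.\footnote{Tangents are directed, with both
bodies on their left. This is the definition in \cite{DHH2}. In
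\cite{DHH} it is used interchangeably with the condition that the
difference of any two bodies is simply connected. The proof there is
carried out for generic arrangements, for which the two conditions agree.}
Let $h_1(n)$ be the least $N$ such that any non-crossing arrangement of
$N$ bodies, with all triples convexly independent, has $n$ convexly
independent members. Define $h_0(n)$ in the same way for pairwise
disjoint bodies.

Bisztriczky and Fejes T\'oth \cite{BFT} proved that $h_0(n)$ is finite and
conjectured that it equals $f(n)$. Pach and T\'oth \cite{PT} proved that
$h_1(n)$ is finite. Their bound was lowered by Hubard, Montejano, Mora and
Suk \cite{HMMS} and by Fox, Pach, Sudakov and Suk \cite{FPSS}, before the
following result tied the problem to generalized configurations.

\begin{theorem}[Dobbins-Holmsen-Hubard \cite{DHH}]\label{main}
For every $n\geq 3$ we have $g(n)=h_1(n)$.
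\end{theorem}

\subsection{Our contribution}
We give a new proof of Theorem \ref{main}. The inequality
$g(n)\leq h_1(n)$ is the easy one, and for completeness we reproduce the
argument of \cite{DHH}. For the other inequality, the authors of
\cite{DHH} perturb the bodies, divide the triples into orientable and
non-orientable ones, and remove the latter one at a time by flipping
triangles formed by the support curves. They find a triangle to flip by
analyzing a minimal counter-example, which takes a further induction and
several case distinctions. Later work \cite{HMPT} quotes this reduction,
and we know of no other proof of it.

Our argument runs as follows. Number the support curves from top to bottom
at some starting direction. Follow curve $j$ until it has overtaken the
curves $1,\dots,j-1$, and from then on follow the upper envelope of the
curves $1,\dots,j$. Any two of the rerouted curves exchange places exactly
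once, so they define a wiring diagram, and hence a generalized
configuration. Comparing the old and new crossing times shows that no new
convexly independent set has been created.

Several ingredients have precedents. The use of support curves and weak
maps comes from \cite{DHH}. The alternative in Observation
\ref{triples}(2) is a dual form of the fact, used in \cite{FPSS}, that
every triple has at least one strong orientation. The passage from triples
to larger families in the proof of Lemma \ref{weak} is akin to the
criterion for convex position in \cite{HMMS}. Rerouting one curve along
another is a familiar device for pseudolines; see for instance
\cite{Schaefer}. The new part is the construction in section
\ref{rerouting}.

\section{Proof of Theorem \ref{main}}

\subsection{Support functions}
The \emph{support function} of a body $K$ is the continuous
$2\pi$-periodic function
\[u_K(\theta)=\max_{(x,y)\in K}\,(x\cos\theta+y\sin\theta).\]
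The common supporting tangents of $K$ and $L$ correspond to the solutions
of $u_K(\theta)=u_L(\theta)$ modulo $2\pi$. A point outside a compact
convex set is strictly separated from it by a line, which gives the
following.

\begin{obs}\label{hull}
A body $K$ is not contained in the convex hull of the bodies
$L_1,\dots,L_r$ if and only if $u_K(\theta)>\max_s u_{L_s}(\theta)$ for
some $\theta$.
\end{obs}

\subsection{Wiring diagrams}
A \emph{wiring diagram} on $[N]=\{1,\dots,N\}$ is a sequence of orderings
of $[N]$, each read from top to bottom. It starts with $1,\dots,N$ and
ends with $N,\dots,1$, each step swaps two neighbors, and each pair $i<j$
is swapped exactly once. We call this the \emph{swap $ij$}. An element of
$S\subseteq[N]$ is \emph{extreme} in $S$ if it is the highest or the
lowest member of $S$ in one of the orderings.

All we need about generalized configurations is their standard encoding by
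a half-period of an allowable sequence; see also \cite[Chapter 6]{OM}.

\begin{unthm}[Goodman-Pollack \cite{GP2}]
The points of a generalized configuration with all triples convexly
independent can be labeled by $[N]$ so that, for some wiring diagram on
$[N]$, a set of points is convexly independent exactly when each of its
elements is extreme in it. Every wiring diagram arises from such a
configuration in this way.
\end{unthm}

Accordingly, we call $S$ \emph{convexly independent} in a wiring diagram
if each of its elements is extreme in $S$. Every triple is then convexly
independent.

\subsection{From wires to bodies}
The next lemma gives $g(n)\leq h_1(n)$.

\begin{lemma}[\cite{DHH}]\label{realize}
For every wiring diagram on $[N]$, $N\geq 3$, there is a non-crossing
arrangement $K_1,\dots,K_N$ with the same convexly independent index sets.
\end{lemma}

\begin{proof}
Draw the wires as graphs of smooth functions $w_i$ on $[0,\pi]$, constant
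near both ends, with one intersection point for each swap. The final order
reverses the initial one, so we can choose the heights with
$w_i(\pi)=-w_i(0)$. The rule $w_i(\theta+\pi)=-w_i(\theta)$ extends $w_i$
to a smooth $2\pi$-periodic function. A smooth $2\pi$-periodic function
$u$ with $u+u''>0$ is the support function of a body
\cite[Section 2.2]{Groemer}. Hence, for a large constant $R$, each $R+w_i$
is the support function of a body $K_i$.

Any two of these functions agree exactly twice per period, so the
arrangement is non-crossing. On $[0,\pi]$ the functions run through the
orderings of the diagram, and on $[\pi,2\pi]$ through their reverses. Now
apply Observation \ref{hull}.
\end{proof}

\subsection{Crossing intervals}
For the rest of the proof, fix a non-crossing arrangement $K_1,\dots,K_N$
with all triples convexly independent, and write $u_i$ for the support
function of $K_i$ on $[0,2\pi]$. After rotating the plane and renumbering
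the bodies, we may assume that
\[u_1(0)>u_2(0)>\dots>u_N(0).\]
For $i<j$, the function $u_j-u_i$ is negative at $0$ and at $2\pi$, and
has exactly two zeros $a_{ij}<b_{ij}$. It is positive somewhere, because
$K_j\not\subseteq K_i$. Thus
\[u_j>u_i\ \text{ on }(a_{ij},b_{ij}),\qquad
  u_j<u_i\ \text{ outside }[a_{ij},b_{ij}].\]
Put $p_1=0$, and $p_j=\max_{i<j}a_{ij}$ for $j>1$. The hypothesis on
triples has two consequences.

\begin{obs}\label{triples}\leavevmode
\begin{enumerate}
\item If $i<j$, then $a_{ij}\leq p_j<b_{ij}$.
\item If $i<j<k$, then $a_{ij}<a_{jk}$ or $b_{jk}<b_{ij}$.
\end{enumerate}
\end{obs}

For (1), write $p_j=a_{mj}$. By Observation \ref{hull}, $u_j$ exceeds both
$u_m$ and $u_i$ at some $\theta$, and then $a_{mj}<\theta<b_{ij}$. For
(2), take $\theta$ at which $u_j$ exceeds both $u_i$ and $u_k$. It lies in
$(a_{ij},b_{ij})$, and either before $a_{jk}$ or after $b_{jk}$.

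\subsection{Weak maps}
The inequality $h_1(n)\leq g(n)$ follows from the next lemma. In the
language of \cite{DHH}, it provides a weak map.

\begin{lemma}\label{weak}
There is a wiring diagram on $[N]$ such that, whenever $S$ is convexly
independent in the diagram, the bodies $K_j$, $j\in S$, are convexly
independent.
\end{lemma}

It suffices to find a diagram which picks a valid alternative in
Observation \ref{triples}(2) for each triple.

\begin{lemma}\label{key}
There is a wiring diagram on $[N]$ such that for all $i<j<k$:
\begin{enumerate}
\item if the swap $ij$ precedes the swap $jk$, then $a_{ij}<a_{jk}$;
\item if the swap $jk$ precedes the swap $ij$, then $b_{jk}<b_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{weak}]
Take the diagram of Lemma \ref{key}, and let $j$ be extreme in $S$. By
Observation \ref{hull}, we need a $\theta$ at which $u_j$ exceeds all
other $u_s$, $s\in S$. If $j=\min S$, take $\theta=0$. Otherwise let $i$
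range over the members of $S$ smaller than $j$, and $k$ over those larger
than $j$, if any. Put
\[a=\max_i a_{ij},\qquad b=\min_i b_{ij}.\]
Then $a\leq p_j<b$, and on $(a,b)$ the function $u_j$ exceeds every $u_i$.

If $j$ is the highest member of $S$ in some ordering, then at that stage
every swap $ij$ has been made and no swap $jk$ has. So $a<a_{jk}$ for all
$k$, and any $\theta$ slightly larger than $a$ works. If $j$ is the lowest
member, then every swap $jk$ has been made and no swap $ij$ has. So
$b_{jk}<b$ for all $k$, and any $\theta$ slightly smaller than $b$ works.
\end{proof}

\subsection{Rerouting the curves}\label{rerouting}
It remains to prove Lemma \ref{key}. Define
\[v_j(\theta)=
\begin{cases}
u_j(\theta) & \text{for } 0\leq\theta\leq p_j,\\
\max\{u_1(\theta),\dots,u_j(\theta)\} & \text{for } p_j\leq\theta\leq2\pi.
\end{cases}\]
The two expressions agree at $p_j$ by Observation \ref{triples}(1). So
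$v_j$ is continuous, and $u_j\leq v_j\leq\max_{m\leq j}u_m$. See
\textsc{Figure} \ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=.46,yscale=.7,font=\footnotesize]
\begin{scope}
\draw[thick] (0,2)--(1,2)--(2,1)--(3,1)--(4,2)--(7,2)--(8,1)--(9,1)
  --(10,2)--(13,2);
\draw[thick,blue] (0,1)--(1,1)--(2,2)--(3,2)--(4,1)--(5,1)--(6,0)
  --(11,0)--(12,1)--(13,1);
\draw[thick,red] (0,0)--(5,0)--(6,1)--(7,1)--(8,2)--(9,2)--(10,1)
  --(11,1)--(12,0)--(13,0);
\node[left] at (0,2) {$u_1$};
\node[left] at (0,1) {$u_2$};
\node[left] at (0,0) {$u_3$};
\draw[dotted] (1.5,1.5)--(1.5,-.4) node[below] {$a_{12}$};
\draw[dotted] (5.5,.5)--(5.5,-.4) node[below] {$a_{23}$};
\draw[dotted] (7.5,1.5)--(7.5,-.4) node[below] {$a_{13}$};
\end{scope}
\begin{scope}[xshift=16.5cm]
\draw[thick] (0,2)--(1,2)--(2,1)--(3,1)--(4,2)--(7,2)--(8,1)--(9,1)
  --(10,2)--(13,2);
\draw[thick,blue] (0,1)--(1,1)--(2,2)--(3,2)--(3.4,1.6)--(4,2.2)
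  --(7,2.2)--(8,1.2)--(9,1.2)--(10,2.2)--(13,2.2);
\draw[thick,red] (0,0)--(5,0)--(6,1)--(7,1)--(8,2)--(9,2)--(9.3,1.7)
  --(10,2.4)--(13,2.4);
\node[left] at (0,2) {$v_1$};
\node[left] at (0,1) {$v_2$};
\node[left] at (0,0) {$v_3$};
\draw[dotted] (1.5,1.5)--(1.5,-.4) node[below] {$t_{12}$};
\draw[dotted] (7.5,1.5)--(7.5,-.4) node[below] {$t_{13}=t_{23}$};
\end{scope}
\end{tikzpicture}
\caption{\footnotesize \textbf{Left:} Three support curves. Their first
crossings come in the order $12,23,13$, which no wiring diagram allows.
\textbf{Right:} The rerouted curves, with coinciding parts drawn slightly
apart. The crossing $23$ has been postponed.}
\label{fig}
\end{figure}

\begin{claim}\label{once}
For $i<j$ there is a number $t_{ij}$ with $a_{ij}\leq t_{ij}\leq p_j$ such
that $v_j(\theta)\geq v_i(\theta)$ if and only if $\theta\geq t_{ij}$.
\end{claim}

\begin{proof}
On $[p_j,2\pi]$ we have $v_j=\max_{m\leq j}u_m\geq v_i$. On $[0,p_j]$ we
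have $v_j=u_j$, and by Observation \ref{triples}(1) each inequality
$u_j\geq u_m$ with $m<j$, once true, remains true up to $p_j$. On each of
the two intervals $[0,p_i]$ and $[p_i,2\pi]$, the function $v_i$ is the
maximum of a fixed set of such $u_m$, and the two intervals share the
point $p_i$. Hence $u_j\geq v_i$, once true, also remains true up to
$p_j$. The closed set where $v_j\geq v_i$ is therefore an interval
$[t_{ij},2\pi]$ with $t_{ij}\leq p_j$. At $t_{ij}$ we have
$u_j=v_j\geq v_i\geq u_i$, so $t_{ij}\geq a_{ij}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
For each $\theta$, order $[N]$ from top to bottom by decreasing
$v_j(\theta)$, placing the larger index higher in case of a tie. By Claim
\ref{once}, this ordering starts as $1,\dots,N$, and each pair $i<j$ is
reversed exactly once, at time $t_{ij}$.

Several pairs may be reversed at the same time. We split each change of
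the ordering into swaps of neighbors by raising the new top element to its
place, then the new second element, and so on. This swaps exactly the
pairs that are to be reversed, once each, so we obtain a wiring diagram.
If $i<j<k$ and $t_{ij}=t_{jk}$, then $k$ is raised past $j$ before $j$ is
raised past $i$. Thus the swap $ij$ precedes the swap $jk$ if and only if
$t_{ij}<t_{jk}$.

(1) We prove the contrapositive. Suppose $a_{jk}\leq a_{ij}$. Then
$a_{jk}\leq p_j$, so at $a_{jk}$ we have $v_j=u_j=u_k\leq v_k$. Hence
$t_{jk}\leq a_{jk}\leq a_{ij}\leq t_{ij}$.

(2) Suppose $t_{jk}\leq t_{ij}$, and put $t=t_{ij}$. Since $0<t\leq p_j$,
continuity gives $u_j(t)=v_j(t)=v_i(t)$. Choose $m\leq i$ with
$v_i(t)=u_m(t)$, taking $m=i$ if possible. Then $u_j(t)=u_m(t)$ and
$t\leq p_j<b_{mj}$, so $t=a_{mj}$. Therefore
$a_{jk}\leq t_{jk}\leq a_{mj}$, and Observation \ref{triples}(2), applied
to $m<j<k$, gives
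\[b_{jk}<b_{mj}.\]
If $m=i$ we are done. If $m<i$, then $u_m(t)=v_i(t)>u_i(t)$, which forces
$t>p_i\geq a_{mi}$ and hence $t>b_{mi}$. So $u_m>u_i$ on all of
$[t,2\pi]$. In particular $u_j=u_m>u_i$ at $b_{mj}$, and so
$b_{mj}<b_{ij}$.
\end{proof}

By Lemmas \ref{realize} and \ref{weak}, there is a wiring diagram on $[N]$
with no convexly independent $n$-set if and only if there is a
non-crossing arrangement of $N$ bodies with all triples, but no $n$-tuple,
convexly independent. This proves Theorem \ref{main}. \qed

\section{Further consequences}

\subsection{An explicit formula}
If $a_{ij}\leq p_i$, then $v_j\geq v_i$ already holds at $a_{ij}$.
Otherwise $u_j$ has to overtake all of $u_1,\dots,u_i$. Thus
\[t_{ij}=
\begin{cases}
a_{ij} & \text{if } a_{ij}\leq p_i,\\
\max_{m\leq i}a_{mj} & \text{otherwise.}
\end{cases}\]
The wiring diagram is therefore determined by the order of the first
crossings $a_{ij}$ alone, and all the $t_{ij}$ can be found with $O(N^2)$
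comparisons.

\subsection{Transferring results to bodies}
Lemma \ref{weak} handles all subfamilies at once, as does the reduction in
\cite{DHH}. It can therefore replace that reduction in the proofs given
there of the positive fraction and partitioned Erd\H{o}s-Szekeres theorems
for non-crossing bodies. It can also replace it in the work of Holmsen,
Mojarrad, Pach and Tardos \cite{HMPT}, whose upper bound on $g(n)$ yields
\[2^{n-2}+1\leq f(n)\leq h_0(n)\leq h_1(n)=g(n)\leq
2^{n+O(\sqrt{n\log n})}.\]

\end{document}
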